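\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\Sc}{\mathsf S}
\newcommand{\Wc}{\mathsf W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ca}{ca}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The exact Schur constant of a Lipschitz-free space}
\author{Claude}
\date{Autonomous unpublished manuscript}

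\begin{abstract}
Kalenda and Spurn\'y proved that $\ell_1$, the Lipschitz-free space over
$\N$, has the $1$-Schur property. We determine the optimal Schur constant of
every Lipschitz-free space. For a complete metric space $M$ and $c\ge1$, the
space $\F(M)$ is $c$-Schur if and only if $M$ is purely $1$-unrectifiable and
$\inf_n d(x_n,y_n)\le c\sup_{n<m}d(x_n,y_m)$ for all sequences $(x_n)$, $(y_n)$
in $M$. In particular, every Lipschitz-free space with the Schur property is
$3$-Schur, and $\F(M)$ is $1$-Schur for every closed purely $1$-unrectifiable
$M\subset\ell_1$. We also compute the optimal constant of weak sequential
completeness of every separable Lipschitz-free space with the Schur property.
Its largest possible value is $3/2$. These results answer questions of C\'uth
and Kalenda.
\end{abstract}
\maketitle

\section{Introduction}

All Banach spaces are real. For a bounded sequence $(z_n)$ in a Banach space
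$X$ put
\[
\ca(z_n)=\inf_N\diam\{z_n:n\ge N\},\qquad
\delta(z_n)=\sup_{f\in B_{X^*}}\ca\bigl(f(z_n)\bigr).
\]
Thus $\delta(z_n)$ is the diameter of the set of weak$^*$ cluster points of
$(z_n)$ in $X^{**}$. Following \cite{KS}, $X$ is \emph{$c$-Schur} if
$\ca(z_n)\le c\,\delta(z_n)$ for all bounded sequences. It is \emph{$C$-weakly
sequentially complete} ($C$-wsc) if $\dist(\Phi,X)\le C\delta(z_n)$ for every
weak$^*$ cluster point $\Phi$ of every bounded sequence. Let $\Sc(X)$ be the
least such $c\ge1$ and $\Wc(X)$ the least such $C\ge0$, with value $\infty$ if
there is none.

Let $(M,d)$ be a metric space with a base point $0$ and at least two points.
Let $\Lip_0(M)$ be the space of Lipschitz functions vanishing at $0$, normed by
the Lipschitz constant, and let $\hat x$ be evaluation at $x\in M$. The
\emph{Lipschitz-free space} $\F(M)$ is the closed linear span of the $\hat x$
in $\Lip_0(M)^*$. It does not change when $M$ is completed. The space $M$ is
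\emph{purely $1$-unrectifiable} if it contains no bi-Lipschitz copy of a
compact subset of $\R$ of positive measure.

\subsection*{Previous results}
The main theorem of Kalenda and Spurn\'y \cite[Theorem 1.3]{KS} says that
$\ell_1=\F(\N)$ is $1$-Schur. They also constructed a Schur space $X$ with
$\Wc(X)=\frac12$ and $\Sc(X)=\infty$. Later they proved that the dual of any
subspace of $c_0(\Gamma)$ is $1$-Schur \cite{KS2}. Kalenda \cite{K} extended
this to spaces whose norm is asymptotically additive in a suitable sense, and
proved stability under direct sums. The exact relation between $\Sc(X)$ and
the strong Schur constant (see Section~\ref{s:strong}) was found in \cite{NPS}.

Aliaga, Gartland, Petitjean and Proch\'azka \cite[Theorem C]{AGPP} proved that,
for complete $M$, the space $\F(M)$ has the Schur property if and only if $M$
is purely $1$-unrectifiable. For such $M$, the best quantitative results I know
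of are the following.
\begin{itemize}
\item $\F(M)$ is $1$-Schur if $M$ is proper (Petitjean \cite{P}, combined with
\cite{AGPP}) or $0$-hyperbolic (C\'uth and Kalenda \cite[Theorem 1.4]{CK}).
\item $\F(M)$ is $3$-Schur if $M$ is uniformly discrete
\cite[Theorem 1.1]{CK}. The constant $3$ is attained \cite[Example 8.5]{K}.
\item $\F(M)$ is $\frac12$-wsc if $M$ is proper, and $3$-wsc if $M$ is
uniformly discrete; see \cite[Section 1]{CK}.
\end{itemize}
C\'uth and Kalenda ask whether $\F(M)$ is $3$-Schur for every complete purely
$1$-unrectifiable $M$ \cite[Question 1.2]{CK}. They list as open even the cases
of complete discrete spaces and of snowflakes of $\ell_1$, $\ell_2$ and $c_0$
\cite[Question 1.3]{CK}. They also ask for the optimal constants of weak
sequential completeness, and in particular whether $3$ is optimal for uniformly
discrete spaces.

\subsection*{New results}
For sequences $\bx=(x_n)$ and $\by=(y_n)$ in $M$ put
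\[
\Delta(\bx,\by)=\sup_{n<m}d(x_n,y_m),\qquad
r(\bx)=\inf_{z\in M}\liminf_n d(x_n,z).
\]
Let $\sigma(M)$ and $\tau(M)$ be the least numbers in $[1,\infty)$ such that
\[
\inf_n d(x_n,y_n)\le\sigma(M)\,\Delta(\bx,\by),\qquad
r(\bx)+r(\by)\le\tau(M)\,\Delta(\bx,\by)
\]
whenever $\Delta=\Delta(\bx,\by)$ is finite. For $n\ge2$ we have
\begin{equation}\label{e:three}
d(x_1,y_n)\le\Delta,\qquad
d(x_1,x_n)\le d(x_1,y_{n+1})+d(x_n,y_{n+1})\le2\Delta .
\end{equation}
Hence both numbers exist, and $\sigma(M)\le3$ and $\tau(M)\le3$.

\begin{main}\label{A}
If $M$ is complete and purely $1$-unrectifiable, then
\[
\Sc(\F(M))=\sigma(M).
\]
In particular, every Lipschitz-free space with the Schur property is $3$-Schur.
\end{main}

For all other complete $M$ we have $\Sc(\F(M))=\infty$ by \cite{AGPP}, so the
constant is determined for every Lipschitz-free space. Theorem~\ref{A} answers
Questions 1.2 and 1.3 of \cite{CK}. It also shows that the gap between the
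Schur property and its quantitative form, exhibited in \cite{KS}, does not
occur for Lipschitz-free spaces. If $M$ is proper, passing to convergent
subsequences gives $\sigma(M)=1$. The case $M=\N$ is the theorem of Kalenda and
Spurn\'y.

\begin{maincor}\label{B}
\begin{enumerate}
\item If a complete purely $1$-unrectifiable space $M$ embeds isometrically
into a $c$-Schur Banach space, then $\F(M)$ is $c$-Schur.
\item If $1\le p<\infty$ and $M\subset\ell_p$ is closed and purely
$1$-unrectifiable, then $\F(M)$ is $2^{1-1/p}$-Schur. In particular, it is
$1$-Schur if $p=1$.
\item For any metric space $M$ and $0<\theta<1$ we have
$\Sc(\F(M,d^\theta))=\sigma(M,d)^\theta$. In particular, for $1\le p<\infty$,
\[
\Sc\bigl(\F(\ell_p,\|\cdot\|^\theta)\bigr)=2^{\theta(1-1/p)},\qquad
\Sc\bigl(\F(c_0,\|\cdot\|^\theta)\bigr)=3^\theta .
\]
\item The finite values of $\Sc(\F(M))$ are exactly the numbers in $[1,3]$.
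\end{enumerate}
\end{maincor}

\begin{main}\label{C}
Let $M$ be complete and purely $1$-unrectifiable. Then $\F(M)$ is
$\frac32$-wsc. If $M$ is also separable and infinite, then
\[
\Wc(\F(M))=\tfrac12\tau(M).
\]
The value $\frac32$ is attained for a countable, bounded, uniformly discrete
$M$.
\end{main}

In Section~\ref{s:strong} we show that the universal constant $3$ cannot be
lowered even for the strong Schur property, which is the weaker quantification.

Both upper bounds are proved by gluing a sequence of norming functions into one
Lipschitz function, after discarding a small amount of mass. This strategy, and
the three-step triangle inequality behind \eqref{e:three}, were used for
uniformly discrete spaces in \cite[Section 4]{CK}. We add two ingredients.
Lemma~\ref{l:split} splits the mass into a compact part and uniformly separated
parts, which removes the discreteness assumption. Lemma~\ref{l:dich} shows that
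any obstruction to gluing is witnessed by two sequences of points, which gives
the exact constants.

\subsection*{Facts used}
The following are standard. The map $x\mapsto\hat x$ is an isometry and
$\F(M)^*=\Lip_0(M)$. On bounded subsets of $\Lip_0(M)$ the weak$^*$ topology is
that of pointwise convergence, and of uniform convergence if $M$ is compact.
Real Lipschitz functions extend from subsets with the same constant (McShane),
so $\F(N)\subset\F(M)$ isometrically when $0\in N\subset M$. Every sequence in
$\F(M)$ lies in $\F(N)$ for some closed separable $N$. The unit ball of $\F(M)$
is the closed convex hull of the \emph{molecules}
$m_{xy}=(\hat x-\hat y)/d(x,y)$, $x\ne y$.

For compact $K$, let $\lip_0(K)$ consist of those $f\in\Lip_0(K)$ with
$\ip f{m_{xy}}\to0$ as $d(x,y)\to0$. We use two theorems about this space.
\begin{itemize}
\item[(F1)] If $K$ is compact and purely $1$-unrectifiable, then
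$\F(K)=\lip_0(K)^*$ isometrically \cite[Theorem B]{AGPP}.
\item[(F2)] If $K$ is compact, then for every $\eta>0$ the space $\lip_0(K)$ is
$(1+\eta)$-isomorphic to a subspace of $c_0$ \cite[Theorem 6.6]{Kal}.
\end{itemize}
Throughout, $\U$ is a free ultrafilter on $\N$.

\section{Three lemmas}

The first lemma is a concentration-compactness statement. It plays the role
that compact reduction \cite{ANPP} plays for the qualitative Schur property.

\begin{lemma}\label{l:split}
Let $M$ be complete, let $(p_n)$ be finitely supported probability measures on
$M$, and let $\ep>0$. There are an infinite set $I\subset\N$, a number
$\rho>0$, a compact set $K\ni0$ and finite, possibly empty, sets $S_n$
$(n\in I)$ such that
\begin{enumerate}
\item $p_n(K\cup S_n)>1-\ep$ for $n\in I$;
\item $d(x,y)\ge\rho$ whenever $x\in S_n$ and $y\in K\cup S_m$, with $n,m\in I$
distinct.
\end{enumerate}
\end{lemma}

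\begin{proof}
Put $\lambda(A)=\lim_{\U}p_n(A)$. This is a finitely additive probability on
all subsets of $M$. Write $[E]_r=\{x:\dist(x,E)\le r\}$ and
\[
\varphi(r)=\sup\{\lambda([E]_r):0\in E\subset M,\ E\text{ finite}\},\qquad
t=\inf_{r>0}\varphi(r).
\]
The function $\varphi$ is nondecreasing. Let $\ep_j=2^{-j-2}\ep$. Choose
$r_j\downarrow0$ with $\varphi(2r_j)<t+\ep_j$. Then choose finite sets
$E_j\ni0$ such that $U_j=[E_j]_{r_j}$ satisfies $\lambda(U_j)>t-\ep_j$. Since
$U_j\cup U_{j+1}\subset[E_j\cup E_{j+1}]_{r_j}$,
\[
\lambda(U_j\setminus U_{j+1})=\lambda(U_j\cup U_{j+1})-\lambda(U_{j+1})
<\ep_j+\ep_{j+1}.
\]
So $V_k=U_1\cap\dots\cap U_k$ satisfies
\[
\lambda(V_k)>t-\ep_1-\sum_{j<k}(\ep_j+\ep_{j+1})\ge t-\ep/2 .
\]

Put $\rho=r_1$. Given $n_1<\dots<n_{k-1}$, let
\[
W_k=\Bigl[E_1\cup\bigcup_{j<k}\supp p_{n_j}\Bigr]_{2\rho}.
\]
Then $V_k\subset W_k$ and $\lambda(W_k)<t+\ep_1$, so
$\lambda(W_k\setminus V_k)<\ep$. Choose $n_k>n_{k-1}$ with
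$p_{n_k}(W_k\setminus V_k)<\ep$. Set $I=\{n_k:k\in\N\}$ and
\[
S_{n_k}=\supp p_{n_k}\setminus W_k,\qquad
K_0=\{0\}\cup\bigcup_k(V_k\cap\supp p_{n_k}),\qquad K=\overline{K_0}.
\]
For each $j$, all but finitely many points of $K_0$ lie in $[E_j]_{r_j}$. Thus
$K_0$ is totally bounded and $K$ is compact. Property (1) follows from the
choice of $n_k$. Property (2) follows from $K\subset[E_1]_\rho$ and the
definition of $W_k$.
\end{proof}

The next lemma is combinatorial. Its proof uses the classical second moment
argument for intersections of sets of positive measure. It is essential that in
(a) the points $x_k$ and $y_k$ belong to the \emph{same} set $S_{n_k}$.

\begin{lemma}\label{l:dich}
Let $(S_n)$ be pairwise disjoint finite sets with union $S$. Let $p_n$ be a
nonnegative measure of mass at most $1$ carried by $S_n$, and let $R$ be a
binary relation on $S$. Then at least one of the following holds.
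\begin{itemize}
\item[(a)] There are $n_1<n_2<\cdots$ and $x_k,y_k\in S_{n_k}$ such that
$x_k\mathrel Ry_l$ for all $k<l$.
\item[(b)] For every $\ep>0$ there are $n_1<n_2<\cdots$ and
$T_{n_k}\subset S_{n_k}$ with $p_{n_k}(S_{n_k}\setminus T_{n_k})<\ep$, such
that $x\mathrel Ry$ fails whenever $x\in T_{n_k}$, $y\in T_{n_l}$ and $k<l$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N(x)=\{y\in S:x\mathrel Ry\}$ and $N_n=\bigcup_{x\in S_n}N(x)$. For
$A\subset S$ put
\[
\lambda(A)=\lim_{n\to\U}p_n(A),\qquad
\kappa(A)=\lim_{n\to\U}\lambda(A\cap N_n).
\]
Both set functions are finitely additive, and $0\le\kappa\le\lambda\le1$.

Suppose that $\kappa(S)=0$, that is, $\lim_\U\lambda(N_n)=0$. Choose
$n_k>n_{k-1}$ inductively so that
\[
\lambda(N_{n_k})<2^{-k}\ep,\qquad p_{n_k}\Bigl(\bigcup_{j<k}N_{n_j}\Bigr)<\ep .
\]
This is possible because each condition holds for a set of indices in $\U$. The
sets $T_{n_k}=S_{n_k}\setminus\bigcup_{j<k}N_{n_j}$ give (b).

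Suppose now that $\kappa(S)>0$. We claim that
\begin{equation}\label{e:moment}
\lim_{n\to\U}\kappa(A\cap N_n)\ge\kappa(A)^2\qquad(A\subset S).
\end{equation}
Let $H$ be the Hilbert space obtained from $\ell_\infty(S)$ and the semi-inner
product $(u,v)=\lim_\U\int uv\,dp_n$. Then $(1_A,1_B)=\lambda(A\cap B)$ and
$\|1_S\|\le1$. Let $\psi\in H$ be the weak limit of $1_{A\cap N_n}$ along $\U$.
The left side of \eqref{e:moment} equals
\[
\lim_{n\to\U}\lim_{m\to\U}(1_{A\cap N_n},1_{A\cap N_m})
=\|\psi\|^2\ge(\psi,1_S)^2=\kappa(A)^2,
\]
as claimed.

Put $A_0=S$ and suppose that $\kappa(A_{k-1})>0$. By \eqref{e:moment}, and since
$\lambda(A_{k-1})>0$, both sets
\[
\{n:\kappa(A_{k-1}\cap N_n)>0\},\qquad\{n:A_{k-1}\cap S_n\ne\emptyset\}
\]
belong to $\U$. Choose $n_k>n_{k-1}$ in both, and choose
$y_k\in A_{k-1}\cap S_{n_k}$. Since $S_{n_k}$ is finite, there is
$x_k\in S_{n_k}$ such that $A_k=A_{k-1}\cap N(x_k)$ has $\kappa(A_k)>0$. This
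completes the induction. For $k<l$ we have $y_l\in A_{l-1}\subset N(x_k)$, so
(a) holds.
\end{proof}

The third lemma treats the compact part. It combines property $(m_1^*)$ of
Kalton and Werner \cite{KW}, which also underlies \cite{KS2}, with the Baire
category proof of Schur's theorem.

\begin{lemma}\label{l:compact}
Let $K$ be compact and purely $1$-unrectifiable. Every bounded sequence in
$\F(K)$ has a subsequence $(\nu_n)$ for which there are $\nu\in\F(K)$ and
$b\ge0$ such that $\|\nu_n-\nu\|\to b$ and the set
\[
\bigl\{h\in B_{\Lip_0(K)}:\ \limsup_n s\ip h{\nu_n-\nu}=b
\text{ for both }s=\pm1\bigr\}
\]
is weak$^*$ dense in $B_{\Lip_0(K)}$.
\end{lemma}

\begin{proof}
Let $Y=\lip_0(K)$. By (F1) and (F2), $Y^*=\F(K)$ and $Y$ is separable. Choose
the subsequence and $\nu$ so that $u_n=\nu_n-\nu$ is weak$^*$ null in $Y^*$ and
$\|u_n\|\to b$. If $b=0$ we are done, so let $b>0$. We first show that
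\begin{equation}\label{e:m1}
\|z+tu_n\|\to\|z\|+|t|b\qquad(z\in Y^*,\ t\in\R).
\end{equation}
Take $T:Y\to c_0$ with $\|y\|\le\|Ty\|\le(1+\eta)\|y\|$. By the Hahn--Banach
theorem there are $w_n\in\ell_1$ with $T^*w_n=z+tu_n$ and
$\|w_n\|\le\|z+tu_n\|$. Every subsequence has a further subsequence along which
$w_n$ converges coordinatewise to some $w\in\ell_1$. Then $T^*w=z$, and along
that subsequence
\[
\|z+tu_n\|\ge\|w_n\|=\|w\|+\|w_n-w\|+o(1)\ge\frac{\|z\|+|t|b}{1+\eta}+o(1).
\]
As $\eta>0$ is arbitrary, this and the triangle inequality give \eqref{e:m1}.

The ball $B=B_{\Lip_0(K)}$ is weak$^*$ compact. For $s=\pm1$ and $N\in\N$ the
set
\[
O_{s,N}=\{h\in B:s\ip h{u_n}>b-1/N\text{ for some }n\ge N\}
\]
is relatively weak$^*$ open. By Baire's theorem it suffices to show that it is
dense. Fix $h_0\in B$, a finite-dimensional subspace $E\subset\F(K)$, and
$\theta\in(0,1)$ with $\theta b>b-1/N$. By equicontinuity, \eqref{e:m1} holds
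uniformly on the compact set $\{(z,t)\in E\times\R:\|z\|+|t|b=1\}$. Hence, for
some $n\ge N$,
\[
\|z+tu_n\|\ge\theta(\|z\|+|t|b)\qquad(z\in E,\ t\in\R).
\]
So $z+tu_n\mapsto\theta(\ip{h_0}z+stb)$ is a well-defined functional of norm at
most $1$. A Hahn--Banach extension of it belongs to $O_{s,N}$ and agrees with
$\theta h_0$ on $E$. Since $E$ is arbitrary and $\theta$ can be taken
arbitrarily close to $1$, the set $O_{s,N}$ is dense.
\end{proof}

\section{The gluing argument}

\begin{prop}\label{p:glue}
Let $M$ be complete and purely $1$-unrectifiable, and let
$f_n\in B_{\Lip_0(M)}$ converge pointwise to $f$. Assume that one of the
following holds:
\begin{itemize}
\item[(I)] $\Sigma=\{1\}$ and $L>\sigma(M)$;
\item[(II)] $\Sigma=\{1,-1\}$, $f=0$ and $L>\tau(M)$.
\end{itemize}
Then for every bounded sequence $(\mu_n)$ in $\F(M)$ and every $\ep>0$ there is
$g\in\Lip_0(M)$ with $\|g\|\le L$ such that, for each $s\in\Sigma$,
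\[
s\ip g{\mu_n}\ge\ip{f_n}{\mu_n}-\ep\quad\text{for infinitely many }n.
\]
\end{prop}

\begin{proof}
In both cases $L>1$, and $sf=f$ for $s\in\Sigma$. It suffices to prove the
conclusion with $(4L+6)\ep$ in place of $\ep$. After scaling and a norm-null
perturbation we may assume that
\[
\mu_n=\int m_{xy}\,d\pi_n(x,y),
\]
where $\pi_n$ is a finitely supported probability measure on pairs of distinct
points. Let $p_n$ be the average of the two marginals of $\pi_n$. Take $I$,
$\rho$, $K$ and $S_n$ from Lemma~\ref{l:split}.

\smallskip
\emph{Step 1: the separated parts.}
For $x\in S_n$ and $y\in S_m$ $(n,m\in I)$, let $x\mathrel Ry$ mean that
\[
\max_{s\in\Sigma}|f_n(x)-sf_m(y)|>L\,d(x,y).
\]
Apply Lemma~\ref{l:dich} to the sets $S_n$ and the measures $p_n|_{S_n}$,
$n\in I$. We show that alternative (a) is impossible.

Suppose that $n_k,x_k,y_k$ are as in (a), and write $|x|=d(x,0)$. For $k<l$,
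\[
L\,\bigl||x_k|-|y_l|\bigr|\le L\,d(x_k,y_l)<|x_k|+|y_l|.
\]
Since $L>1$, taking $k=1$ shows that $(y_l)$ is bounded. Taking $l=k+1$ then
shows that $(x_k)$ is bounded. Pass to a subsequence so that
$f_{n_k}(x_k)\to\alpha$ and $f_{n_k}(y_k)\to\beta$, and put
\[
D=\lim_{N\to\infty}\ \sup_{N\le k<l}d(x_k,y_l).
\]
Then $\rho\le D<\infty$, and the definition of $R$ gives
\begin{equation}\label{e:bad}
LD\le\max_{s\in\Sigma}|\alpha-s\beta|.
\end{equation}
In case (I), apply the definition of $\sigma(M)$ to the tails of $\bx=(x_k)$
and $\by=(y_k)$. Since $f_{n_k}$ is $1$-Lipschitz, we get
\[
|\alpha-\beta|\le\liminf_kd(x_k,y_k)\le\sigma(M)D<LD .
\]
In case (II), $f_{n_k}(z)\to0$ for every $z\in M$, so
$|\alpha|\le\liminf_kd(x_k,z)$ for every $z$. Thus $|\alpha|\le r(\bx)$, and
likewise $|\beta|\le r(\by)$. The definition of $\tau(M)$, applied to tails,
gives
\[
|\alpha|+|\beta|\le r(\bx)+r(\by)\le\tau(M)D<LD .
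\]
Both conclusions contradict \eqref{e:bad}.

Hence (b) holds. We obtain an infinite set $J\subset I$ and sets
$T_n\subset S_n$ $(n\in J)$ such that
\begin{equation}\label{e:mass}
p_n(K\cup T_n)>1-2\ep
\end{equation}
and, for distinct $n,m\in J$,
\begin{equation}\label{e:cross}
|sf_n(x)-s'f_m(y)|\le L\,d(x,y)\qquad(x\in T_n,\ y\in T_m,\ s,s'\in\Sigma).
\end{equation}

\smallskip
\emph{Step 2: the compact part.}
Let $\nu_n=\int_{K\times K}m_{xy}\,d\pi_n\in B_{\F(K)}$. Shrink $J$ so that
$(\nu_n)_{n\in J}$ satisfies the conclusion of Lemma~\ref{l:compact} with some
$\nu$ and $b$. Choose $\eta>0$ with $2\eta/\rho\le\min\{\ep,L-1\}$. By that
lemma there is $h\in B_{\Lip_0(K)}$ with
\[
\sup_K|h-f|<\eta,\qquad|\ip{h-f}\nu|<\ep,\qquad
\limsup_{n\in J}s\ip h{\nu_n-\nu}=b\quad(s=\pm1).
\]
For $s\in\Sigma$ we have $sf=f$, and also $\ip{f_n}\nu\to\ip f\nu$. Therefore
\[
\limsup_{n\in J}s\ip h{\nu_n}=s\ip h\nu+b>\ip f\nu+b-\ep
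\ge\limsup_{n\in J}\ip{f_n}{\nu_n}-\ep .
\]
Moreover, $sf_n\to f$ uniformly on $K$. So there are infinite sets
$J_s\subset J$ $(s\in\Sigma)$ such that
\begin{equation}\label{e:h}
s\ip h{\nu_n}>\ip{f_n}{\nu_n}-\ep,\qquad\sup_K|h-sf_n|\le2\eta
\qquad(n\in J_s).
\end{equation}
By shrinking them we may take these sets to be disjoint.

\smallskip
\emph{Step 3: gluing.}
Define $g=h$ on $K$, and $g=sf_n$ on $T_n$ for $s\in\Sigma$ and $n\in J_s$.
If $n\in J_s$, $x\in K$ and $y\in T_n$, then $d(x,y)\ge\rho$, so \eqref{e:h}
gives
\begin{equation}\label{e:mixed}
\left|\frac{g(x)-g(y)}{d(x,y)}-s\,\frac{f_n(x)-f_n(y)}{d(x,y)}\right|
\le\frac{2\eta}\rho\le\min\{\ep,L-1\}.
\end{equation}
The function $g$ is $1$-Lipschitz on $K$ and on each of these sets $T_n$. By
\eqref{e:cross} and \eqref{e:mixed}, it is $L$-Lipschitz on its whole domain.
Extend it to an $L$-Lipschitz function on $M$. Note that $g(0)=0$.

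Fix $s\in\Sigma$ and $n\in J_s$. Then
\[
s\ip g{\mu_n}-\ip{f_n}{\mu_n}=\int\ip{sg-f_n}{m_{xy}}\,d\pi_n(x,y).
\]
The integral over $K\times K$ is at least $-\ep$, by \eqref{e:h}. The integral
over $T_n\times T_n$ is zero. The integral over
$(K\times T_n)\cup(T_n\times K)$ is at least $-\ep$, by \eqref{e:mixed}. By
\eqref{e:mass}, the remaining pairs have $\pi_n$-measure at most
$2p_n(M\setminus(K\cup T_n))<4\ep$, and the integrand there is at least
$-(L+1)$. The total is at least $-(4L+6)\ep$.
\end{proof}

\section{Proofs of the main results}

For the lower bounds we use the following observation. Let
$\Delta=\Delta(\bx,\by)<\infty$ and let $f$ be $1$-Lipschitz on $M$. The
sequences $\bx,\by$ are bounded by \eqref{e:three}. In the inequality
$|f(x_n)-f(y_m)|\le\Delta$, let first $m$ and then $n$ tend to infinity along
subsequences. This gives
\begin{equation}\label{e:cluster}
|\alpha-\beta|\le\Delta\quad
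\text{for all cluster values $\alpha$ of $(f(x_n))$ and $\beta$ of $(f(y_n))$.}
\end{equation}

\begin{lemma}\label{l:lower}
If $M$ embeds isometrically into a Banach space $X$, then
$\sigma(M)\le\Sc(X)$.
\end{lemma}

\begin{proof}
Assume that $M\subset X$, $\Sc(X)<\infty$ and $\Delta=\Delta(\bx,\by)<\infty$.
Put $z_n=x_n-y_n$. By \eqref{e:cluster}, $\limsup_n|f(z_n)|\le\Delta$ for all
$f\in B_{X^*}$. So the sequence $z_1,-z_1,z_2,-z_2,\dots$ has
$\delta\le2\Delta$, and it has $\ca\ge2\inf_nd(x_n,y_n)$. Hence
$\inf_nd(x_n,y_n)\le\Sc(X)\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Lemma~\ref{l:lower} gives $\sigma(M)\le\Sc(\F(M))$. Conversely, let
$(\gamma_n)$ be a bounded sequence in $\F(M)$. The quantities $\ca$ and
$\delta$ do not change on passing to a subspace containing the sequence, and
$\sigma$ does not increase on passing to a subset. So we may assume that $M$ is
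separable.

Choose $i_n,j_n\ge n$ such that $\mu_n=\gamma_{i_n}-\gamma_{j_n}$ satisfies
$\|\mu_n\|\to\ca(\gamma_n)$. Choose $f_n\in B_{\Lip_0(M)}$ with
$\ip{f_n}{\mu_n}=\|\mu_n\|$, and pass to a subsequence along which $(f_n)$
converges pointwise. Let $L>\sigma(M)$ and $\ep>0$. Case (I) of
Proposition~\ref{p:glue} gives $g$ with $\|g\|\le L$ and
\[
\ca(\gamma_n)-\ep\le\limsup_n\ip g{\gamma_{i_n}-\gamma_{j_n}}
\le L\,\delta(\gamma_n).
\]
Letting $\ep\to0$ and $L\to\sigma(M)$ proves the formula. The last assertion
follows from $\sigma\le3$ and \cite[Theorem C]{AGPP}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
Part (1) follows from Theorem~\ref{A} and Lemma~\ref{l:lower}.

For (2) it suffices to show that $\sigma(\ell_p)=2^{1-1/p}$. Let
$\Delta=\Delta(\bx,\by)<\infty$. Passing to a common subsequence, write
$x_n=x+u_n$ and $y_n=y+v_n$, where $(u_n)$ and $(v_n)$ are coordinatewise null,
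$\|u_n\|\to a$ and $\|v_n\|\to b$. Recall that
$\|z+w_n\|^p-\|w_n\|^p\to\|z\|^p$ for every bounded coordinatewise null
sequence $(w_n)$. Hence
\begin{gather*}
\Delta^p\ge\lim_n\lim_m\|x_n-y_m\|^p=\|x-y\|^p+a^p+b^p,\\
\limsup_n\|x_n-y_n\|^p\le\|x-y\|^p+(a+b)^p\le2^{p-1}\Delta^p .
\end{gather*}
Equality holds for $x_n=e_n$ and $y_n=-e_n$, where $(e_n)$ is the unit vector
basis.

For (3) we may assume that $M$ is complete, since by approximation $\sigma$
does not change under completion. It is well known that $(M,d^\theta)$ is
purely $1$-unrectifiable. Indeed, a subset of $\R$ of positive measure
contains, near a density point, chains $t_0<\dots<t_N$ with gaps at most
$2(t_N-t_0)/N$, for every $N$. On a bi-Lipschitz copy of this set, $d$ would be
comparable to $|t-t'|^{1/\theta}$. The triangle inequality would then give
$1\le CN^{1-1/\theta}$ with $C$ independent of $N$, which is false.

By definition $\sigma(M,d^\theta)=\sigma(M,d)^\theta$, so Theorem~\ref{A} gives
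the formula in (3). In $c_0$ take $x_n=2e_n$ and
$y_n=e_1+\dots+e_{n-1}-e_n$. Then $\|x_n-y_m\|=1$ for $n<m$ and
$\|x_n-y_n\|=3$, so $\sigma(c_0)=3$. This proves (3).

For (4), part (3) gives all values in $[1,3)$. The value $3$ is attained by
\cite[Example 8.5]{K}, or by the graph $\Gamma$ in the next proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
\emph{Upper bound.} Assume first that $M$ is separable, with a dense sequence
$(z_j)$. Let $\Phi$ be a weak$^*$ cluster point of a bounded sequence $(\mu_n)$
in $\F(M)$, and let $a<\dist(\Phi,\F(M))$. Put
$E_k=\operatorname{span}\{\hat z_1,\dots,\hat z_k\}$. As $E_k$ is
finite-dimensional,
\[
\|\Phi|_{E_k^\perp}\|=\dist(\Phi,E_k)>a .
\]
So there is $f_k\in B_{\Lip_0(M)}$ vanishing at $z_1,\dots,z_k$ with
$\Phi(f_k)>a$. Then $f_k\to0$ pointwise. Choose $n_1<n_2<\cdots$ with
$\ip{f_k}{\mu_{n_k}}>a$.

Let $L>\tau(M)$ and $\ep>0$. Case (II) of Proposition~\ref{p:glue} gives $g$
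with $\|g\|\le L$ and
\[
\limsup_n\ip g{\mu_n}\ge a-\ep,\qquad\liminf_n\ip g{\mu_n}\le-(a-\ep).
\]
Thus $2(a-\ep)\le L\,\delta(\mu_n)$. It follows that
$\Wc(\F(M))\le\tau(M)/2\le3/2$.

For general $M$, a bounded sequence lies in $\F(N)$ for some closed separable
$N$, and its cluster points $\Phi$ lie in $\F(N)^{**}\subset\F(M)^{**}$. Hence
\[
\dist(\Phi,\F(M))\le\dist(\Phi,\F(N))\le\tfrac32\delta(\mu_n).
\]

\emph{Lower bound.} Let $M$ be infinite and let $\F(M)$ be $C$-wsc. An
infinite-dimensional Schur space is not reflexive, and a space which is $C$-wsc
with $C<\frac12$ is reflexive \cite[Proposition 1.2]{KS}. So $2C\ge1$.

Let $\Delta=\Delta(\bx,\by)<\infty$ and put $\mu_n=\hat x_n+\hat y_n$. For
$f\in B_{\Lip_0(M)}$, \eqref{e:cluster} gives
\[
\limsup f(x_n)-\liminf f(y_n)\le\Delta,\qquad
\limsup f(y_n)-\liminf f(x_n)\le\Delta .
\]
Adding these, we get $\delta(\mu_n)\le2\Delta$. Let $\Phi$ be a weak$^*$
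cluster point of $(\mu_n)$. Let $E\ni0$ be a finite subset of $M$ and let
$\gamma\in\operatorname{span}\{\hat z:z\in E\}$. Testing on the function
$\dist(\cdot,E)$ gives
\[
\|\Phi-\gamma\|\ge\liminf_n\dist(x_n,E)+\liminf_n\dist(y_n,E)
\ge r(\bx)+r(\by).
\]
Such $\gamma$ are dense in $\F(M)$, so $r(\bx)+r(\by)\le2C\Delta$. Hence
$\tau(M)\le2C$.

\emph{Sharpness.} Let $\Gamma$ be the graph with distinct vertices $0,x_n,y_n$
$(n\in\N)$, with edges $\{0,y_m\}$ for all $m$ and $\{x_n,y_m\}$ for $n<m$.
Give it the shortest-path metric, which is bounded and uniformly discrete. Here
$\Delta(\bx,\by)=1$ and $r(\by)=1$. Every vertex is adjacent to only finitely
many $x_n$, so $r(\bx)=2$. Thus $\tau(\Gamma)=3$ and
$\Wc(\F(\Gamma))=\frac32$. Also $d(x_n,y_n)=3$, so $\sigma(\Gamma)=3$.
\end{proof}

\begin{remark}
Theorem~\ref{A} gives $1$-Schur spaces that do not embed isometrically into the
dual of any subspace of $c_0$. Let $M$ be the complete bipartite graph with
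infinite sides $\{a_n\}$ and $\{b_n\}$.

We have $\sigma(M)=1$. Otherwise there would be sequences with
$\Delta(\bx,\by)=1$ and $d(x_n,y_n)=2$ for all $n$. Along a subsequence all the
points $x_n,y_n$ lie on one side. This forces $\Delta=0$ for that subsequence,
contrary to \eqref{e:three}. So $\F(M)$ is $1$-Schur.

Suppose that $M\subset Y^*$ isometrically, with $Y\subset c_0$. Pass to
weak$^*$ convergent subsequences $a_n\to a$ and $b_n\to b$ for which
$\|a_n-a\|$ and $\|b_n-b\|$ converge. The proof of \eqref{e:m1} applies to
$Y^*$. Since $d(a_n,a_m)=d(b_n,b_m)=2$ for $n\ne m$, it shows that both limits
equal $1$. It then gives $1=\lim_n\lim_m\|a_n-b_m\|=\|a-b\|+2$, a contradiction.
\end{remark}

\section{The strong Schur constant}\label{s:strong}

Let $\widetilde{\ca}(z_n)$ be the infimum of $\ca$ over all subsequences of
$(z_n)$. A real Banach space has the \emph{$c$-strong Schur property} if and
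only if $\widetilde{\ca}(z_n)\le c\,\delta(z_n)$ for all bounded sequences
\cite[Proposition 2.2]{CK}. This property follows from the $c$-Schur property,
and it can hold with a smaller constant, even in Lipschitz-free spaces
\cite[Example 8.3]{K}. By Theorem~\ref{A}, every Lipschitz-free space with the
Schur property has the $3$-strong Schur property. This bound is also optimal.

\begin{prop}
There is a countable graph $G$ of finite diameter such that $\F(G)$ fails the
$c$-strong Schur property for every $c<3$.
\end{prop}

\begin{proof}
Fix an integer $q\ge2$. The graph $G_q$ has vertices $0$, $a_w$ and $b_w$,
where $w$ runs through the finite words over $\{1,\dots,q\}$. Join $0$ to every
$b_w$. Join $a_v$ to $b_w$ if the word $v1$ is an initial segment of $w$,
possibly equal to $w$. The graph is bipartite, with the $b_w$ forming one side,
and every vertex is within distance $2$ of $0$. Put
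\[
\mu_n=q^{-n}\sum_{|w|=n}(\hat a_w-\hat b_w).
\]

\emph{We show that $\|\mu_n-\mu_m\|\ge6-2/q$ for $n<m$.} Set $f(0)=0$, and for
$|v|=n$ and $|w|=m$ set
\[
f(a_v)=2,\quad f(b_v)=-1,\quad f(b_w)=1,\quad
f(a_w)=\begin{cases}-2,&w_{n+1}\ne1,\\0,&w_{n+1}=1.\end{cases}
\]
The values of $f$ are even on one side of the graph and odd on the other. So to
see that $f$ is $1$-Lipschitz on its domain we need only check differences $3$
and $4$. A difference $3$ occurs only between $a_u$ and $b_{u'}$ with
$|u|=|u'|$. These vertices are not adjacent, so their distance is at least $3$.
A difference $4$ occurs only between $a_v$ and $a_w$ with $w_{n+1}\ne1$. These
have no common neighbour, so their distance is at least $4$. Finally,
$\ip f{\mu_n}=3$ and $\ip f{\mu_m}=-3+2/q$.

\emph{We show that $\delta(\mu_n)\le2$.} Let $f\in B_{\Lip_0(G_q)}$. On
$\{1,\dots,q\}^\N$ with the uniform product probability, define
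\[
A_n(\omega)=f(a_{\omega|n}),\qquad B_n(\omega)=f(b_{\omega|n}),\qquad
\psi_n=q\,1_{\{\omega_{n+1}=1\}}.
\]
Then $\ip f{\mu_n}=\E A_n-\E B_n$ and $|B_n|\le1$. For $m>n$ we have
$|A_n-B_m|\le1$ on $\{\omega_{n+1}=1\}$. Since $\psi_n$ has mean $1$ and is
independent of $A_n$,
\[
|\E A_n-\E(\psi_nB_m)|\le1\qquad(m>n).
\]
Any subsequence of $(B_m)$ has a further subsequence converging weakly in $L_2$
to some $B$. Then $|\E A_n-\E(\psi_nB)|\le1$ for all $n$. The functions
$\psi_n-1$ are bounded and orthogonal, so $\E(\psi_nB)\to\E B$. Along the
further subsequence we also have $\E B_n\to\E B$. It follows that
$\limsup_n|\ip f{\mu_n}|\le1$, and hence $\delta(\mu_n)\le2$.

Thus the $c$-strong Schur property of $\F(G_q)$ forces $c\ge3-1/q$. Let $G$ be
the union of the graphs $G_q$, $q\ge2$, with their base points identified. Each
$G_q$ is isometrically contained in $G$, so $G$ has the required property.
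\end{proof}

\end{document}
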